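\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TLip}{\mathsf{T}}
\newcommand{\QLip}{\mathsf{Q}}
\newcommand{\CDN}{\mathsf{DN}}
\newcommand{\TDN}{\mathsf{TN}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\ball}[1]{\mathsf{B}(#1)}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\dom}[1]{\operatorname{dom}(#1)}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
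\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Anticommutators and the spectral propinquity]{Anticommutators and the continuity of almost commutative manifolds for the spectral propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Latr\'emoli\`ere's theorem that almost commutative spectral triples over a closed connected spin manifold are continuous, for the spectral propinquity, in the Riemannian metric with the $C^1$ topology and in the finite Dirac operator. Up to a bounded term, a change of metric adds to the Dirac operator a small combination of its own anticommutators with Clifford multiplications. This one identity controls both the graph norm and the Lipschitz seminorm. It also covers ergodic actions of compact Lie groups, and it gives a H\"older estimate with exponent $\frac12$. We obtain the convergence of eigenvalues with multiplicity directly from the definition of the spectral propinquity, by a time average.
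\end{abstract}

\maketitle
\tableofcontents

The \emph{spectral propinquity} of Latr\'emoli\`ere \cite{LatTriples,LatSpectrum} measures how far two metric spectral triples are from being unitarily equivalent. The basic examples of such triples are given by Dirac operators of closed connected spin manifolds \cite{Connes89,Connes}, and by their products with finite dimensional triples, known as almost commutative manifolds. Farsi and Latr\'emoli\`ere \cite{FL} proved that the former vary continuously along polynomial paths of Riemannian metrics. Latr\'emoli\`ere \cite[Theorems 4.2 and 4.4]{Lat26} then proved continuity for the $C^1$ topology, for both classes, with the finite Dirac operator allowed to vary as well. Our purpose is to give a simpler proof of these two results, which are Theorems (\ref{manifold-thm}) and (\ref{product-thm}) below.

\medskip

The proof in \cite{Lat26} rests on a criterion with two hypotheses, one on graph norms and one on Lipschitz seminorms, which are checked separately in each example. For manifolds, this involves Sobolev estimates in a fixed atlas, and a description by weak derivatives of all the functions with bounded commutator, first with scalar and then with matrix values. We replace these verifications with one identity. Once transported to a fixed Hilbert space, the perturbed Dirac operator is
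\begin{equation}\label{intro-eq}
\Dirac'=\Dirac+\sum_k x_k(\Dirac\gamma_k+\gamma_k\Dirac)+V,
\end{equation}
where the $\gamma_k$ are fixed Clifford multiplications, $x_k$ and $V$ are small bounded operators, and $x_k$ and $\gamma_k$ commute with the algebra. The right hand side is affine in $\Dirac$, so $[\Dirac',a]$ is given by the same formula in terms of $[\Dirac,a]$. Both hypotheses follow at once, and a Neumann series shows that the two Lipschitz algebras coincide without identifying either. This is Lemma (\ref{main-lemma}). The passage to products then consists in tensoring Eq.~\eqref{intro-eq} with a matrix.

\medskip

We also reprove the other results of \cite{Lat26}, and we assume none of them. The criterion \cite[Lemma 2.3]{Lat26} follows from a bound in terms of resolvents, Theorem (\ref{resolvent-thm}), which needs no common domain and whose dynamical part is the mean value inequality for a scalar function. The theorem on Lie group actions \cite[Theorem 3.2]{Lat26} is another instance of Eq.~\eqref{intro-eq}. The convergence of eigenvalues with multiplicity \cite[Theorem 2.2]{Lat26} is proved in Theorem (\ref{eigen-thm}) without the results of \cite{LatSpectrum} on functional calculi and spectra. Theorems (\ref{manifold-thm}) and (\ref{product-thm}) depend on neither of these last two results.

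\medskip

Several ingredients come from earlier work. Our tunnel is the one used in \cite{LatTriples,FL,Lat26}. The comparison of spinors for two metrics is due to Bourguignon and Gauduchon \cite{BG}; see also \cite{Maier,Nowaczyk}. The formula for the anticommutator of a Dirac operator with a Clifford multiplication is classical. In \cite{Lat26}, such anticommutators are applied to $[\Dirac,a]$ in order to bound the derivatives of $a$; here they express the perturbation itself. We take from \cite{Lat26} the use of a grading to split the commutator in a product, and the estimate \eqref{casimir-eq}. Deformations by operators in the commutant were introduced in \cite{DS}, and studied for the propinquity of the underlying quantum metric spaces in \cite{LatCurved}. Bounded perturbations are treated in \cite{LatTriples}, and a convergence criterion based on finitely many modes is given in \cite{LatCrossed}. Finally, we compare unitary groups through resolvents as in the Trotter--Kato theorem \cite[Chapter IX]{Kato}, and our time average is that of the mean ergodic theorem.

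\medskip

The first section recalls the definitions, and the second contains the general results. The last two sections establish Eq.~\eqref{intro-eq}, for Lie group actions and for manifolds.

\section{Background: Tunnels and the Spectral Propinquity}

We use the definitions of \cite{LatTriples,LatSpectrum}, in the form given in \cite[Section 1]{Lat26}.

\begin{notation}
The self-adjoint part of a unital C*-algebra $\A$ is $\sa{\A}$. The closed unit ball of a seminorm $N$ is $\ball{N}$. The space of bounded operators from $E$ to $F$ is $\mathcal{L}(E,F)$. Inner products are linear in the second variable.
\end{notation}

\begin{definition}
A \emph{quantum compact metric space} $(\A,\Lip)$ consists of a unital C*-algebra and a seminorm on a dense Jordan-Lie subalgebra of $\sa{\A}$, with $\Lip(1)=0$, such that:
\begin{enumerate}
\item $\mathsf{mk}_\Lip(\varphi,\psi)\coloneqq\sup_{a\in\ball{\Lip}}|\varphi(a)-\psi(a)|$ metrizes the weak* topology on the states of $\A$,
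\item $\Lip(\Re(ab))$ and $\Lip(\Im(ab))$ are at most $\|a\|\Lip(b)+\Lip(a)\|b\|$,
\item $\ball{\Lip}$ is closed in $\A$.
\end{enumerate}
\end{definition}

By Rieffel's criterion \cite[Theorem 1.8]{Rieffel}, Condition (1) holds if and only if $\ball{\Lip}$ is totally bounded modulo $\R1$. In that case, bounded subsets of $\ball{\Lip}$ are totally bounded, and there is a number $r>0$, which we call a \emph{radius} for $\Lip$, such that
\begin{equation*}
\min_{\lambda\in\R}\|a-\lambda 1\|\leq r\Lip(a)\qquad(a\in\dom{\Lip}).
\end{equation*}

\begin{definition}
Let $\A$ be a unital C*-algebra acting on a Hilbert space $\Hilbert$, and let $\Dirac$ be a self-adjoint operator on $\Hilbert$ with compact resolvent. Let $\dom{\Lip}$ consist of the $a\in\sa{\A}$ which map $\dom{\Dirac}$ into itself and for which $[\Dirac,a]$ is bounded. Set
\begin{equation*}
\Lip(a)\coloneqq\|[\Dirac,a]\|,\qquad \CDN(\xi)\coloneqq\|\xi\|+\|\Dirac\xi\|\quad(\xi\in\dom{\Dirac}).
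\end{equation*}
Then $(\A,\Hilbert,\Dirac)$ is a \emph{spectral triple} when $\dom{\Lip}$ is dense in $\sa{\A}$. It is \emph{metric} when $(\A,\Lip)$ is a quantum compact metric space.
\end{definition}

A spectral triple is metric as soon as Condition (1) holds \cite[Proposition 1.10]{LatTriples}. When $\Dirac$ carries an index or a prime, so do $\Lip$ and $\CDN$.

\begin{definition}
A \emph{metrical C*-correspondence} consists of two quantum compact metric spaces $(\mathfrak{D},\TLip)$ and $(\mathfrak{E},\QLip)$, a Hilbert $\mathfrak{E}$-module $\mathscr{J}$ on which $\mathfrak{D}$ acts by adjointable operators, and a norm $\TDN\geq\|\cdot\|$ on a dense subspace of $\mathscr{J}$, such that $\ball{\TDN}$ is compact and
\begin{gather*}
\TDN(d\omega)\leq(\|d\|+\TLip(d))\TDN(\omega),\\
\max\{\QLip(\Re\inner{\omega}{\omega'}),\QLip(\Im\inner{\omega}{\omega'})\}\leq2\TDN(\omega)\TDN(\omega').
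\end{gather*}
\end{definition}

A metric spectral triple gives an example, with $\mathscr{J}=\Hilbert$, $\TDN=\CDN$, $(\mathfrak{D},\TLip)=(\A,\Lip)$ and $(\mathfrak{E},\QLip)=(\C,0)$.

\begin{definition}
A \emph{tunnel} between metric spectral triples $(\A_j,\Hilbert_j,\Dirac_j)$, $j\in\{0,1\}$, is a metrical C*-correspondence together with surjective morphisms of C*-correspondences
\begin{equation*}
(\Pi_j,\pi_j,\varpi_j):(\mathscr{J},\mathfrak{D},\mathfrak{E})\longrightarrow(\Hilbert_j,\A_j,\C),
\end{equation*}
under which the quotients of $\TDN$, $\TLip$ and $\QLip$ are $\CDN_j$, $\Lip_j$ and $0$.

Its \emph{extent} is the least $\chi$ such that, for both $j$, every state of $\mathfrak{D}$ is within $\chi$, for $\mathsf{mk}_\TLip$, of a state which factors through $\pi_j$, and every state of $\mathfrak{E}$ is within $\chi$ of $\varpi_j$ for $\mathsf{mk}_\QLip$.

Its \emph{separation up to time $T$} is the Hausdorff distance between $\ball{\CDN_0}$ and $\ball{\CDN_1}$, when the distance from $\xi_0$ to $\xi_1$ is
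\begin{equation*}
\sup_{0\leq t\leq T}\ \sup_{\omega\in\ball{\TDN}}\left|\inner{\xi_0}{e^{it\Dirac_0}\Pi_0\omega}-\inner{\xi_1}{e^{it\Dirac_1}\Pi_1\omega}\right|.
\end{equation*}
\end{definition}

\begin{definition}
Consider the $\varepsilon>0$ for which some tunnel between two given metric spectral triples has extent less than $\varepsilon$, and separation up to time $1/\varepsilon$ less than $\varepsilon$. The \emph{spectral propinquity} between these triples is the infimum of these numbers and of $\frac{\sqrt2}{2}$. We denote it by $\spec(\Dirac_0,\Dirac_1)$.
\end{definition}

Replacing a triple with a unitarily equivalent one does not change $\spec$.

\section{General estimates for the spectral propinquity}

We start with the behavior of eigenvalues, which is independent of the rest of this section.

\begin{notation}
We write $N_j[a,b]$ for the number of eigenvalues of $\Dirac_j$ in $[a,b]$, counted with multiplicity.
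\end{notation}

\begin{theorem}\label{eigen-thm}
Let $(\A_n,\Hilbert_n,\Dirac_n)_{n\in\N}$ be metric spectral triples converging to $(\A_\infty,\Hilbert_\infty,\Dirac_\infty)$ for the spectral propinquity, and let $a<b$ lie outside the spectrum of $\Dirac_\infty$. Then $N_n[a,b]=N_\infty[a,b]$ for all large $n$. For $1\leq j\leq N_\infty[a,b]$, the $j$-th smallest eigenvalue of $\Dirac_n$ in $[a,b]$ converges to that of $\Dirac_\infty$.
\end{theorem}

\begin{proof}
Fix an interval $[p,q]$, a number $s>0$ and an integer $m\geq1$, and set $\ell=2+\max\{|p|,|q|\}$. We claim that, for any two metric spectral triples with $\spec(\Dirac_0,\Dirac_1)<\varepsilon$, where $m\ell^2(1+2/s)\varepsilon<1$,
\begin{equation}\label{count-eq}
N_0[p,q]\geq m\implies N_1[p-s,q+s]\geq m.
\end{equation}
As $\varepsilon<\frac14$, some tunnel has separation less than $\varepsilon$ up to time $1/\varepsilon$. Let $\xi_1,\ldots,\xi_m$ be orthonormal eigenvectors of $\Dirac_0$, with eigenvalues $\lambda_1,\ldots,\lambda_m$ in $[p,q]$. Since $\CDN_0(\xi_k)<\ell$, we have $\xi_k=\Pi_0\omega_k$ with $\TDN(\omega_k)\leq\ell$. The separation provides $\eta_1,\ldots,\eta_m\in\Hilbert_1$, of norm at most $\ell$, such that
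\begin{equation*}
\left|e^{it\lambda_k}\delta_{jk}-\inner{\eta_j}{e^{it\Dirac_1}\Pi_1\omega_k}\right|\leq\ell^2\varepsilon\qquad(0\leq t\leq1/\varepsilon).
\end{equation*}
Hence the averages $w_k=\varepsilon\int_0^{1/\varepsilon}e^{it(\Dirac_1-\lambda_k)}\Pi_1\omega_k\,\mathrm{d}t$ satisfy $|\delta_{jk}-\inner{\eta_j}{w_k}|\leq\ell^2\varepsilon$. Let $P$ be the spectral projection of $\Dirac_1$ for $[p-s,q+s]$. Since $|\int_0^{T}e^{itx}\,\mathrm{d}t|\leq2/s$ when $|x|\geq s$, we have $\|w_k-Pw_k\|\leq2\ell\varepsilon/s$. So the entries of the matrix $(\inner{\eta_j}{Pw_k})_{j,k}$ differ from those of the identity by less than $1/m$. This matrix is therefore invertible, and $P$ has rank at least $m$, as claimed.

Choose $s<(b-a)/2$ such that $\Dirac_\infty$ has no eigenvalue within $s$ of $a$ or $b$. Applying \eqref{count-eq} in both directions, with $m=N_\infty[a,b]$ (if nonzero) and then $m=N_\infty[a,b]+1$, gives $N_n[a,b]=N_\infty[a,b]$ for large $n$.

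If $\lambda$ is the $j$-th eigenvalue of $\Dirac_\infty$ in $[a,b]$ and $s>0$ is small, then this equality of counts, applied to $[a,\lambda\pm s]$, gives $N_n[a,\lambda-s]<j\leq N_n[a,\lambda+s]$ for large $n$. The $j$-th eigenvalue of $\Dirac_n$ in $[a,b]$ is then within $s$ of $\lambda$.
\end{proof}

\bigskip

We now bound the spectral propinquity between two triples which share their representation.

\begin{theorem}\label{resolvent-thm}
Let $(\A,\Hilbert,\Dirac_0)$ and $(\A,\Hilbert,\Dirac_1)$ be metric spectral triples, with the same representation of $\A$, and let $R_j=(\Dirac_j+i)^{-1}$. If $\mathsf{Haus}$ is the Hausdorff distance for the norm of $\A$, then
\begin{equation*}
\spec(\Dirac_0,\Dirac_1)\leq3\max\left\{\mathsf{Haus}(\ball{\Lip_0},\ball{\Lip_1}),\|R_0-R_1\|^{1/2}\right\}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\varepsilon$ exceed the maximum, and set $\rho=\|R_0-R_1\|<\varepsilon^2$. We show that $\spec\leq3\varepsilon$, and we may assume that $\varepsilon<\frac13$.

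\emph{The graph balls are close.} Let $\{j,k\}=\{0,1\}$ and $\xi\in\ball{\CDN_j}$, and set $\eta=R_k(\Dirac_j+i)\xi$. Then $\|\eta-\xi\|\leq\rho$ and $\Dirac_k\eta-\Dirac_j\xi=i(\xi-\eta)$. So $\eta/(1+2\rho)$ lies in $\ball{\CDN_k}$, and is within $3\rho<\varepsilon$ of $\xi$.

\emph{The tunnel.} Let $\A\oplus\A$ act on the Hilbert $\C^2$-module $\Hilbert\oplus\Hilbert$, all operations being coordinatewise. Define $\TLip$, $\TDN$ and $\QLip$ by the single formula
\begin{equation*}
(x_0,x_1)\longmapsto\max\left\{N_0(x_0),N_1(x_1),\varepsilon^{-1}\|x_0-x_1\|\right\},
\end{equation*}
with $N_j=\Lip_j$, $N_j=\CDN_j$ and $N_j=0$ respectively. In each case, every point of $\ball{N_j}$ is within $\varepsilon$ of a point of $\ball{N_k}$. By homogeneity, and lifting scalars diagonally, the quotient under the $j$-th coordinate projection is $N_j$.

The three Leibniz inequalities follow from those of the two triples and from
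\begin{equation*}
\|x_0y_0-x_1y_1\|\leq\|x_0\|\|y_0-y_1\|+\|x_0-x_1\|\|y_1\|,
\end{equation*}
applied to the product of $\A$, to its action on $\Hilbert$, and to the inner product. The balls $\ball{\TLip}$ and $\ball{\TDN}$ are closed, and the latter lies in the compact set $\ball{\CDN_0}\times\ball{\CDN_1}$. If $r$ is a radius for $\Lip_0$, then, modulo $\R1$, every element of $\ball{\TLip}$ has both coordinates of norm at most $r+\varepsilon$. So $\ball{\TLip}$ is totally bounded modulo $\R1$, and we have a tunnel.

A state of $\A\oplus\A$ has the form $s\varphi_0\circ\pi_0+(1-s)\varphi_1\circ\pi_1$, and is within $\varepsilon$ of $(s\varphi_0+(1-s)\varphi_1)\circ\pi_j$ for both $j$. The same holds for $\C^2$. Thus the extent is at most $\varepsilon$.

\emph{The separation.} For $\xi\in\ball{\CDN_0}$ and $\zeta\in\ball{\CDN_1}$,
\begin{equation*}
\left|\inner{\Dirac_0\xi}{\zeta}-\inner{\xi}{\Dirac_1\zeta}\right|=\left|\inner{(R_1-R_0)(\Dirac_0+i)\xi}{(\Dirac_1-i)\zeta}\right|\leq\rho.
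\end{equation*}
Each unitary group preserves its own graph ball, so the derivative of the function $s\mapsto\inner{e^{-is\Dirac_0}\xi}{e^{i(t-s)\Dirac_1}\zeta}$ is bounded by $\rho$. Hence $|\inner{\xi}{(e^{it\Dirac_0}-e^{it\Dirac_1})\zeta}|\leq t\rho$ for $t\geq0$. Now let $(\xi_0,\xi_1)$ and $(\omega_0,\omega_1)$ lie in $\ball{\TDN}$, and let $0\leq t\leq1/(3\varepsilon)$. Taking $\xi=\xi_0$ and $\zeta=\omega_1$, we get
\begin{equation*}
\left|\inner{\xi_0}{e^{it\Dirac_0}\omega_0}-\inner{\xi_1}{e^{it\Dirac_1}\omega_1}\right|\leq\|\omega_0-\omega_1\|+t\rho+\|\xi_0-\xi_1\|\leq\tfrac73\varepsilon.
\end{equation*}
Every point of either graph ball belongs to such a pair $(\xi_0,\xi_1)$. So the separation up to time $1/(3\varepsilon)$ is less than $3\varepsilon$.
\end{proof}

The criterion \cite[Lemma 2.3]{Lat26} is the limit $\delta\to0$ of the next statement.

\begin{corollary}\label{criterion-cor}
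Let $(\A,\Hilbert,\Dirac)$ and $(\A,\Hilbert,\Dirac')$ be metric spectral triples with $\dom{\Dirac'}=\dom{\Dirac}$ and $\dom{\Lip'}=\dom{\Lip}$, and let $r$ be a radius for $\Lip$. Suppose that, for some $\delta\leq\frac12$, we have on these domains
\begin{equation*}
\|(\Dirac'-\Dirac)\xi\|\leq\delta\,\CDN(\xi)\qquad\text{and}\qquad|\Lip'(a)-\Lip(a)|\leq\delta\,\Lip(a).
\end{equation*}
Then $\spec(\Dirac,\Dirac')\leq3\max\{2r\delta,\sqrt{2\delta}\}$.
\end{corollary}

\begin{proof}
The difference of the resolvents is $(\Dirac'+i)^{-1}(\Dirac-\Dirac')(\Dirac+i)^{-1}$, whose norm is at most $2\delta$. If $a$ lies in one of $\ball{\Lip}$ and $\ball{\Lip'}$, then $\Lip(a)\leq2$, so $\|a-\lambda1\|\leq2r$ for some $\lambda\in\R$. The element $a-\delta(a-\lambda1)$ lies in the other ball, within $2r\delta$ of $a$. Theorem (\ref{resolvent-thm}) applies.
\end{proof}

All our examples come from the following lemma.

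\begin{lemma}\label{main-lemma}
Let $(\A,\Hilbert,\Dirac)$ be a metric spectral triple. Let $\gamma_1,\ldots,\gamma_m$ be bounded operators which commute with $\A$ and map $\dom{\Dirac}$ into itself. There is a constant $C$ with the following property. If $(\A,\Hilbert,\Dirac')$ is a metric spectral triple and
\begin{equation*}
\Dirac'=\Dirac+\sum_{k=1}^mx_k(\Dirac\gamma_k+\gamma_k\Dirac)+V
\end{equation*}
on a common core of $\Dirac$ and $\Dirac'$, where $V$ and the $x_k$ are bounded and the $x_k$ commute with $\A$, then
\begin{equation*}
\spec(\Dirac,\Dirac')\leq C\Big(\|V\|+\sum_k\|x_k\|\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $E$ be $\dom{\Dirac}$ with the norm $\CDN$. By the closed graph theorem, a bounded operator on $\Hilbert$ which maps $E$ into itself is bounded on $E$. Hence
\begin{equation*}
\Phi(T)\coloneqq\sum_kx_k(T\gamma_k+\gamma_kT)
\end{equation*}
defines an operator on $\mathcal{L}(E,\Hilbert)$, and one on $\mathcal{L}(\Hilbert,\Hilbert)$. Both have norm at most $c\sum_k\|x_k\|$, where $c\geq1$ depends only on $\Dirac$ and the $\gamma_k$. Let $r$ be a radius for $\Lip$, and set $\delta=(c+2r)(\|V\|+\sum_k\|x_k\|)$. As $\spec\leq1$, we may assume that $\delta\leq\frac12$.

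On the common core, $\Dirac'-\Dirac=\Phi(\Dirac)+V$, so $\|(\Dirac'-\Dirac)\xi\|\leq\delta\,\CDN(\xi)$. The two graph norms are thus equivalent there. It follows that $\dom{\Dirac'}=E$, and that the identity and the inequality hold on $E$.

If $a\in\sa{\A}$ maps $E$ into itself, then, as $a$ commutes with the $x_k$ and the $\gamma_k$,
\begin{equation*}
[\Dirac',a]=(1+\Phi)\big([\Dirac,a]\big)+[V,a]\qquad\text{in }\mathcal{L}(E,\Hilbert).
\end{equation*}
The Neumann series for $(1+\Phi)^{-1}$ converges on both spaces of operators, so $[\Dirac',a]$ is bounded on $\Hilbert$ if and only if $[\Dirac,a]$ is. In that case $\|[V,a]\|\leq2r\|V\|\Lip(a)$, and therefore $|\Lip'(a)-\Lip(a)|\leq\delta\,\Lip(a)$. We conclude with Corollary (\ref{criterion-cor}).
\end{proof}

\section{Ergodic actions of compact Lie groups}

Let a compact Lie group $G$, with oriented Lie algebra $\mathfrak{G}$, act strongly continuously on a unital C*-algebra $\A$, and assume that its identity component acts ergodically. Let $\eta$ be the invariant state, let $\A_\infty$ be the algebra of smooth elements, and let $d_X$ be the derivation defined by $X\in\mathfrak{G}$.

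For each inner product $h$ on the dual $\mathfrak{G}'$, let $c_h$ be a faithful finite dimensional *-representation, on a space $S_h$, of the Clifford algebra in which covectors are self-adjoint and $v^2=h(v,v)$. As in \cite[Section 3]{Lat26}, the multiplicities of its irreducible components are fixed independently of $h$. In odd dimension, the two irreducible representations are labeled by the action of the oriented volume element. Let $(f_j)$ be a basis of $\mathfrak{G}$ whose dual basis $(f^j)$ is orthonormal for $h$. The operator
\begin{equation*}
\Dirac_h=-i\sum_jd_{f_j}\otimes c_h(f^j)
\end{equation*}
does not depend on this basis, and is essentially self-adjoint on $\A_\infty\otimes S_h$ in $W_h=L^2(\A,\eta)\otimes S_h$. Its closure defines a metric spectral triple $(\A,W_h,\Dirac_h)$. We refer to \cite[Proposition 4.1, Theorem 5.5]{GG} and \cite[Theorem 4.2]{Rieffel} for these facts.

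\begin{theorem}\label{lie-thm}
The map $h\mapsto(\A,W_h,\Dirac_h)$ is continuous, for the spectral propinquity, on the space of inner products on $\mathfrak{G}'$.
\end{theorem}

\begin{proof}
Fix an inner product $g$ and an oriented basis $(e_j)$ whose dual basis is orthonormal for $g$. Set $\Dirac=\Dirac_g$, $\partial_j=d_{e_j}\otimes1$ and $\gamma_j=1\otimes c_g(e^j)$. On the core $\A_\infty\otimes S_g$,
\begin{equation*}
\Dirac\gamma_k+\gamma_k\Dirac=-2i\partial_k\qquad\text{and}\qquad\Dirac^2=-\sum_j\partial_j^2-\sum_{j<k}\gamma_j\gamma_k[\partial_j,\partial_k].
\end{equation*}
The $\partial_j$ are skew-symmetric, and their brackets are linear combinations of them. Thus $S(\xi)=(\sum_j\|\partial_j\xi\|^2)^{1/2}$ satisfies, for some constant $B$,
\begin{equation}\label{casimir-eq}
S(\xi)^2\leq\|\Dirac\xi\|^2+BS(\xi)\|\xi\|,\qquad\text{so}\qquad S(\xi)\leq\|\Dirac\xi\|+B\|\xi\|.
\end{equation}
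Hence $\Dirac\gamma_k$ is bounded for the graph norm on the core, and $\gamma_k$ preserves $\dom{\Dirac}$.

Let $(b_{jk})$ be the positive square root of the matrix $(h(e^j,e^k))$. The basis $f_j=\sum_kb_{jk}e_k$ is oriented, and its dual basis is orthonormal for $h$. As the multiplicities are fixed, some unitary from $S_h$ to $S_g$ carries each $c_h(f^j)$ to $c_g(e^j)$. It carries $\Dirac_h$, on the core above, to
\begin{equation*}
-i\sum_{j,k}b_{jk}\gamma_j\partial_k=\Dirac+\sum_kx_k(\Dirac\gamma_k+\gamma_k\Dirac),\qquad x_k=\frac12\sum_j(b_{jk}-\delta_{jk})\gamma_j.
\end{equation*}
Since $x_k\to0$ as $h\to g$, Lemma (\ref{main-lemma}) applies.
\end{proof}

\section{Spin manifolds and almost commutative manifolds}

Let $M$ be a closed connected manifold of positive dimension, with a fixed spin structure. For a smooth Riemannian metric $g$, let $\Sigma^gM$ be the spinor bundle, and let $\Dirac_g$ be the Dirac operator on $L^2(\Sigma^gM)$. We use two classical facts.
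\begin{enumerate}
\item[(E)] The operator $\Dirac_g$ is self-adjoint with compact resolvent on the Sobolev space $H^1$, and smooth spinors form a core \cite[Chapter 4]{Friedrich}. In particular, smooth bundle endomorphisms preserve its domain.
\item[(C)] A real function $f\in C(M)$ lies in $\dom{\Lip_g}$ if and only if it is Lipschitz for the geodesic distance, and $\Lip_g(f)$ is then its Lipschitz constant \cite[Section VI.1]{Connes}. In particular, $(C(M),L^2(\Sigma^gM),\Dirac_g)$ is a metric spectral triple.
\end{enumerate}

Fix $g$. We write $\nabla$ for its Levi-Civita and spin connections, $c$ for its Clifford multiplication, with $c(X)^2=-g(X,X)$, and $(e_j)$ for any local orthonormal frame. Thus $\Dirac_g=\sum_jc(e_j)\nabla_{e_j}$. For another metric $h$, set
\begin{equation*}
\delta(h)\coloneqq\sup_M|h-g|_g+\sup_M|\nabla h|_g,
\end{equation*}
so that $h\to g$ in the $C^1$ topology exactly when $\delta(h)\to0$. A tensor is $O(\delta)$ when, for small $\delta(h)$, its supremum norm is at most $\delta(h)$ times a constant independent of $h$.

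\medskip

We first transport $\Dirac_h$ to $L^2(\Sigma^gM)$, following \cite{BG,Maier}. Write $h=g(q\,\cdot,\cdot)$ and set $b=q^{-1/2}$. By the binomial series, $b-1$ and $\nabla b$ are $O(\delta)$. The map $b$ is symmetric for $g$, and is an isometry from $(TM,g)$ onto $(TM,h)$. It lifts to the spin frame bundles, and we use this lift to identify $\Sigma^hM$ with $\Sigma^gM$ as Hermitian bundles. Clifford multiplication by $bX$ for $h$ becomes $c(X)$, so the chirality operators agree in even dimension.

The spin connection of $h$ becomes the lift of the metric connection $b^{-1}\nabla^hb$ on $(TM,g)$. It is therefore $\nabla_X+\frac14\sum_jc(e_j)c(\alpha_Xe_j)$, where
\begin{equation*}
\alpha_X=b^{-1}(\nabla_Xb)+b^{-1}(\nabla^h_X-\nabla_X)b.
\end{equation*}
The Koszul formula
\begin{equation*}
2h(\nabla^h_XY-\nabla_XY,Z)=(\nabla_Xh)(Y,Z)+(\nabla_Yh)(X,Z)-(\nabla_Zh)(X,Y)
\end{equation*}
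shows that $\alpha=O(\delta)$. Finally, $u=(\det q)^{1/4}$ satisfies $u^2\mathrm{vol}_g=\mathrm{vol}_h$ and $\mathrm{d}\log u=O(\delta)$. Multiplication by $u$ is thus a unitary from $L^2(\Sigma^hM)$ onto $L^2(\Sigma^gM)$, which commutes with $C(M)$ and preserves smooth spinors. It carries $\Dirac_h$ to
\begin{equation}\label{transport-eq}
\Dirac_g^h\coloneqq u\Dirac_hu^{-1}=\sum_jc(e_j)\nabla_{be_j}+W,
\end{equation}
where the bundle endomorphism $W$ collects the terms in $\alpha$ and $\mathrm{d}\log u$. So $W=O(\delta)$.

\medskip

We now put Eq.~\eqref{transport-eq} in the form \eqref{intro-eq}. Choose finitely many smooth real functions $\varphi$ with $\sum\varphi^2=1$, each supported in the domain of an orthonormal frame, and list the vector fields $\varphi e_j$ as $X_1,\ldots,X_m$. Then $\sum_k\beta(X_k,X_k)=\sum_j\beta(e_j,e_j)$ for every bilinear map $\beta$ on a tangent space. As $b$ is symmetric,
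\begin{equation*}
\Dirac_g^h-\Dirac_g=\sum_kc\big((b-1)X_k\big)\nabla_{X_k}+W.
\end{equation*}
Set $\gamma_k=c(X_k)$. The Leibniz rule and the Clifford relations give
\begin{equation*}
\Dirac_g\gamma_k+\gamma_k\Dirac_g=-2\nabla_{X_k}+Z_k,\qquad Z_k=\sum_jc(e_j)c(\nabla_{e_j}X_k).
\end{equation*}
Hence, on smooth spinors,
\begin{equation}\label{key-eq}
\Dirac_g^h=\Dirac_g+\sum_kx_k(\Dirac_g\gamma_k+\gamma_k\Dirac_g)+V,
\end{equation}
where $x_k=-\frac12c((b-1)X_k)$ and $V=W-\sum_kx_kZ_k$ are $O(\delta)$.

\begin{theorem}\label{manifold-thm}
The map $h\mapsto(C(M),L^2(\Sigma^hM),\Dirac_h)$ is continuous from the $C^1$ topology to the spectral propinquity. More precisely, $\spec(\Dirac_h,\Dirac_g)=O(\delta(h)^{1/2})$ as $h\to g$.
\end{theorem}

\begin{proof}
The bundle endomorphisms $x_k$ and $\gamma_k$ commute with $C(M)$. By (E), the $\gamma_k$ preserve $\dom{\Dirac_g}$, and smooth spinors are a common core. Apply Lemma (\ref{main-lemma}) to Eq.~\eqref{key-eq}.
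\end{proof}

\bigskip

We turn to products. Let a C*-algebra $\B$ act faithfully and unitally on a finite dimensional Hilbert space $\mathscr{F}$. Let $\mathcal{I}$ be the set of self-adjoint operators $F$ for which $(\B,\mathscr{F},F)$ is a metric spectral triple, with the norm topology. Each of the three products considered in \cite{Lat26} has the form
\begin{equation*}
\big(C(M,\B),\ L^2(\Sigma^gM)\otimes\mathscr{K},\ \Dirac_{g,F}\big),\qquad\Dirac_{g,F}=\Dirac_g\otimes\kappa+\widetilde{F},
\end{equation*}
with the following data, to which we add an operator $\Theta$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $\mathscr{K}$ & $\kappa$ & $\widetilde{F}$ & $\Theta$\\ \hline
$M$ even dimensional & $\mathscr{F}$ & $1$ & $\theta\otimes F$ & $\theta\otimes1$\\
$\mathscr{F}$ graded & $\mathscr{F}$ & $\theta$ & $1\otimes F$ & $1\otimes\theta$\\
doubled & $\mathscr{F}\otimes\C^2$ & $1\otimes\theta_1$ & $1\otimes F\otimes\theta_2$ & $1\otimes1\otimes\theta_1$
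\end{tabular}
\end{center}
In the first row, $\theta$ is the chirality operator. In the second, $\theta$ is a fixed self-adjoint unitary commuting with $\B$, and $\mathcal{I}$ is restricted to the operators which anticommute with it. In the third, $\theta_1$ and $\theta_2$ are anticommuting self-adjoint unitaries on $\C^2$.

In every case, $\kappa$ is a self-adjoint unitary which commutes with $\B$. The self-adjoint unitary $\Theta$ commutes with $C(M,\B)$ and with one of the two summands of $\Dirac_{g,F}$, and anticommutes with the other summand.

\begin{theorem}\label{product-thm}
Fix one of the three products. For every Riemannian metric $g$ and every $F\in\mathcal{I}$, the product is a metric spectral triple. It depends continuously on $(g,F)$, for the $C^1$ topology on metrics and the norm topology on $\mathcal{I}$. More precisely, as $(h,F')\to(g,F)$,
\begin{equation*}
\spec(\Dirac_{h,F'},\Dirac_{g,F})=O\Big(\big(\delta(h)+\|F'-F\|\big)^{1/2}\Big).
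\end{equation*}
\end{theorem}

\begin{proof}
The operator $\Dirac_{g,F}$ is a bounded self-adjoint perturbation of a finite direct sum of copies of $\pm\Dirac_g$. So it is self-adjoint on $H^1\otimes\mathscr{K}$ with compact resolvent, and smooth sections form a core. Smooth $\B$-valued functions have bounded commutators with it, so we have a spectral triple.

Let $f\in\ball{\Lip_{g,F}}$ and $T=[\Dirac_{g,F},f]$. The two operators $\frac12(T\pm\Theta T\Theta)$ are $[\Dirac_g\otimes\kappa,f]$ and $[\widetilde{F},f]$, in some order. Therefore
\begin{equation*}
\|[\Dirac_g\otimes1,f]\|\leq1\qquad\text{and}\qquad\sup_{x\in M}\|[F,f(x)]\|\leq1.
\end{equation*}
For a unit vector $v\in\mathscr{K}$, compress the first commutator to $L^2(\Sigma^gM)\otimes v$. By (C), the function $x\mapsto\inner{v}{f(x)v}$ is $1$-Lipschitz. Since $f$ is self-adjoint, $f$ is $1$-Lipschitz as a map into $\B$. By the second inequality, the value of $f$ at a base point lies within $r$ of $\R1$, where $r$ is a radius for the finite triple. By the Arzel\`a--Ascoli theorem, $\ball{\Lip_{g,F}}$ is totally bounded modulo $\R1$. The product is thus metric.

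The unitary used in Eq.~\eqref{transport-eq}, tensored with the identity of $\mathscr{K}$, carries $\Dirac_{h,F'}$ to $\Dirac_g^h\otimes\kappa+\widetilde{F'}$. Write $x_k$ and $\gamma_k$ also for $x_k\otimes1$ and $\gamma_k\otimes1$. These operators commute with $C(M,\B)$ and preserve $H^1\otimes\mathscr{K}$. Tensoring Eq.~\eqref{key-eq} with $\kappa$ gives, on smooth sections,
\begin{equation*}
\Dirac_g^h\otimes\kappa+\widetilde{F'}=\Dirac_{g,F}+\sum_kx_k(\Dirac_{g,F}\gamma_k+\gamma_k\Dirac_{g,F})+V',
\end{equation*}
where
\begin{equation*}
V'=V\otimes\kappa+(\widetilde{F'}-\widetilde{F})-\sum_kx_k(\widetilde{F}\gamma_k+\gamma_k\widetilde{F}).
\end{equation*}
Since $\|V'\|\leq\|F'-F\|+O(\delta)$, Lemma (\ref{main-lemma}) concludes the proof.
\end{proof}

\begin{corollary}
Along any convergent sequence of parameters in Theorem (\ref{lie-thm}), (\ref{manifold-thm}) or (\ref{product-thm}), the eigenvalues converge with multiplicity in every compact interval whose endpoints are not eigenvalues of the limit $\Dirac_\infty$. The spectrum of $\Dirac_\infty$ is the set of limits of convergent sequences $(\lambda_n)_{n\in\N}$ with $\lambda_n$ in the spectrum of $\Dirac_n$. Moreover, $\operatorname{Tr}f(\Dirac_n)\to\operatorname{Tr}f(\Dirac_\infty)$ for all $f\in C_c(\R)$.
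\end{corollary}

\begin{proof}
The first assertion is Theorem (\ref{eigen-thm}). Apply it to small intervals around a given real number for the second, and to an interval containing the support of $f$ for the third.
\end{proof}

\end{document}
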